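# One token per child: a short proof of the EXPSPACE bounds for recursive Petri nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finkel, Haddad and Khmelnitsky proved that coverability, termination, boundedness and finiteness of recursive Petri nets are EXPSPACE-complete. We give a short proof, for arbitrary initial and target trees. We represent each child of a thread by one token in an ordinary Petri net of polynomial size. A tree is then reachable exactly when each of its threads passes a local test in that net, and the upper bounds follow from this description. The only complexity results we use are those of Rackoff and Lipton for ordinary Petri nets. We also obtain an effective finite representation of the downward closure of the reachability set, which the same authors asked for.

## 1. Introduction

**Known results.** Recursive Petri nets (RPNs) were introduced by El Fallah Seghrouchni and Haddad [2]. Haddad and Poitrenaud [6, 7, 8] showed that their basic problems are decidable, by reductions to Petri net reachability. Finkel, Haddad and Khmelnitsky [4] proved that coverability and termination are EXPSPACE-complete. Their journal paper [5] simplified those proofs and added boundedness and finiteness.

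The proof in [5] is the simplest one we know of. Besides the theorems of Rackoff and Lipton, it uses:

1. a transformation to one-thread initial states, verified separately for each problem (§3);
2. a normal form for runs, and a doubly exponential bound on shortest returning runs (§3);
3. a reduction from coverability to the cut problem, which compiles the target tree into the net and is verified by reordering runs (§4);
4. an analysis of "deep" and "shallow" infinite runs (§6);
5. a separate argument bounding the number of children of a thread (§7).

**What is new.** We prove the same theorem without any of these five steps. The auxiliary Petri net of [5] merges a call with its return and forgets the children of a thread. Runs must therefore be rearranged, and the shape of the tree must be recovered by other means.

Our net keeps one token for each pending child, so it follows a thread step by step. Two short inductive proofs then describe the whole reachability set exactly (Theorem 3). Coverability, boundedness and finiteness are read off this description, and termination reduces directly to finiteness. Corollary 6 answers the question about downward closures in the conclusion of [5]. We neither use nor reprove the language-theoretic results of [5].

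**Borrowed ideas.** Computing by iteration which calls can return goes back to [6, 8] for RPNs, and Mayr [11] uses the same idea for process rewrite systems. Bouajjani and Touili [1] describe reachability sets of those systems by tree automata. Our call graph is essentially the "abstract graph" of [4, 5]. The reduction for termination adapts the folklore step counter for Petri nets.

## 2. Definitions and statement

We write vectors in $\mathbb N^Q$ as formal sums, so $q\in Q$ also denotes a unit vector. Vectors are compared componentwise, and missing coordinates are zero. Numbers in the input may be written in binary.

A *Petri net* with a finite set $Q$ of places is a finite set of rules $x\mapsto y$ with $x,y\in\mathbb N^Q$. Such a rule allows the step $z+x\to z+y$ for every $z\in\mathbb N^Q$. A vector $y$ is *coverable from* $x$ if $x\to^*y'$ for some $y'\ge y$. The net is *bounded from* $x$ if only finitely many vectors are reachable from $x$. It *terminates from* $x$ if it has no infinite run from $x$. We use two classical results.

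- **Rackoff [12].** Coverability and boundedness of Petri nets are in EXPSPACE.
- **Lipton [10]** (see [3] for the construction). Coverability, boundedness and termination of Petri nets are EXPSPACE-hard.

An *RPN* has a finite set $P$ of places and a finite set $T=T_{el}\uplus T_{ab}\uplus T_\tau$ of *elementary*, *abstract* and *cut* transitions. Every transition $t$ has an input $W^-(t)\in\mathbb N^P$. Elementary and abstract transitions have an output $W^+(t)\in\mathbb N^P$. Abstract transitions also have a starting marking $\Omega(t)\in\mathbb N^P$.

A *state* is a finite unordered rooted tree, possibly the empty tree $\emptyset$. Its vertices are called *threads*. Each thread $v$ has a marking $M(v)\in\mathbb N^P$. If $v$ is not the root, the edge entering $v$ has a label $\Lambda(v)\in\mathbb N^P$. Isomorphic states are identified. (In [5], edge labels must be outputs of abstract transitions. We do not need this restriction.)

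A thread $v$ with $M(v)\ge W^-(t)$ can fire $t$, with the following effect.

- If $t\in T_{el}$, its marking becomes $M(v)-W^-(t)+W^+(t)$.
- If $t\in T_{ab}$, its marking becomes $M(v)-W^-(t)$. It gains a new child $w$ with $M(w)=\Omega(t)$ and $\Lambda(w)=W^+(t)$.
- If $t\in T_\tau$, the subtree rooted at $v$ is deleted. If $v$ had a parent, $\Lambda(v)$ is added to the parent's marking.

We write $s\Rightarrow s'$ for such a step. By these rules, any run of a subtree can be performed in place inside a larger tree. It changes nothing outside the subtree unless the root of the subtree fires a cut.

An *embedding* of $s$ into $s'$ is an injective map $f$ on threads that sends parent–child pairs to parent–child pairs, with $M(v)\le M(f(v))$ for all $v$ and $\Lambda(v)\le\Lambda(f(v))$ for all non-root $v$. The root need not go to the root.

Given an RPN and an initial state $s_0$, the problems are as follows.

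- **Cut.** Is $\emptyset$ reachable?
- **Coverability.** Does a given state $s_f$ embed into some reachable state?
- **Finiteness.** Are there only finitely many reachable states?
- **Boundedness.** Is there a common bound on the markings of all threads of all reachable states?
- **Termination.** Is every run finite?

**Theorem 1** (Finkel, Haddad and Khmelnitsky [5]). *These five problems are EXPSPACE-complete.*

The cases $s_0=\emptyset$ and $s_f=\emptyset$ are trivial, and we exclude them. Let $r$ be the root of $s_0$.

## 3. The reachable states

### Types and views

Let $A$ be the disjoint union of $T_{ab}$ and the set of threads of $s_0$. Its elements are called *types*. Each thread of $s_0$ is its own type, and a thread created by $t$ has type $t$. Types never change and do not affect firing.

Each type $a$ has an edge label $\lambda_a$ and a *fresh tree* $F_a$:

- If $a\in T_{ab}$, then $\lambda_a=W^+(a)$, and $F_a$ is a single thread of type $a$ with marking $\Omega(a)$.
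- If $a$ is a thread of $s_0$, then $\lambda_a=\Lambda(a)$, and $F_a$ is the subtree of $s_0$ rooted at $a$. We set $\lambda_r=0$.

A *typed tree* is a nonempty state with a type on each thread, in which every edge entering a thread of type $a$ has label $\lambda_a$. The type of the tree is that of its root. Every nonempty state in a run from $s_0=F_r$ is a typed tree.

The *view* of a thread records its marking and one token per child:

$$
\operatorname{view}(v)=M(v)+\sum_{w\text{ child of }v}\operatorname{type}(w)\ \in\ \mathbb N^{P\uplus A}.
$$

For example, a thread with marking $p$ and two children created by $t$ has view $p+2t$.

Let $\iota_a$ be the view of the root of $F_a$. For $x\in\mathbb N^{P\uplus A}$, let $F_a[x]$ be the tree of type $a$ whose root has view $x$ and whose child subtrees are all fresh. Thus $F_a=F_a[\iota_a]$.

### The Petri net of views

We build a Petri net $L$ with places $P\uplus A$. Start with the rules

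$$
\text{(E)}\quad W^-(t)\mapsto W^+(t)\quad(t\in T_{el}),
\qquad\qquad
\text{(C)}\quad W^-(t)\mapsto t\quad(t\in T_{ab}).
$$

Then repeat the following for as long as possible. Choose a type $b$, not chosen before, such that $W^-(t)$ is coverable from $\iota_b$ in the current net for some cut transition $t$. Declare $b$ *returning*, and add the rule

$$
\text{(R)}\quad b\mapsto\lambda_b .
$$

At most $|A|$ rules are added. So $L$ has polynomial size and is built with polynomially many Petri net coverability queries.

**Lemma 2.**

(a) *If $x\to^*y$ in $L$, then $F_a[x]\Rightarrow^*F_a[y]$ for every type $a$.*

(b) *If $b$ is returning, then $F_b\Rightarrow^*\emptyset$.*

*Proof.* We show that both statements hold at every stage of the construction of $L$. For (a), it suffices to treat single steps. A step by (E) or (C) is realised by firing $t$ at the root.

Suppose $b$ is now declared returning, because $\iota_b\to^*z\ge W^-(t)$ for a cut transition $t$. Statement (a) for the current net gives $F_b\Rightarrow^*F_b[z]$. The root can then fire $t$, which proves (b) for $b$.

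If a step $x\to y$ uses the new rule $b\mapsto\lambda_b$, then $F_a[x]$ has a child subtree $F_b$. Perform the run $F_b\Rightarrow^*\emptyset$ there. The child disappears and the root receives $\lambda_b$, which gives $F_a[y]$. ∎

Let $X_a$ be the set of vectors reachable from $\iota_a$ in $L$. Call a typed tree *valid* if

$$
\operatorname{view}(v)\in X_{\operatorname{type}(v)}\quad\text{for every thread }v.
$$

Fresh trees are valid, since in a fresh tree every thread of type $b$ has view $\iota_b$.

**Theorem 3.** *The typed trees reachable from $F_a$ are exactly the valid trees of type $a$. The empty tree is reachable from $F_a$ if and only if $a$ is returning.*

*Proof.* We first show that validity is an invariant. Suppose a thread $v$ of a valid tree fires $t$.

- If $t$ is elementary, the view of $v$ changes by rule (E).
- If $t$ is abstract, the view of $v$ changes by rule (C), and the new child has view $\iota_t\in X_t$.
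- If $t$ is a cut and $v$ has type $b$, then $W^-(t)\le\operatorname{view}(v)\in X_b$. Since the construction of $L$ has stopped, $b$ is returning. The view of the parent of $v$, if there is one, changes by rule (R).

No other surviving thread changes its view, so the result is valid or empty. It is empty only if the root fires a cut, and then the type of the root is returning by the third case. Hence every typed tree reachable from $F_a$ is valid of type $a$, and $\emptyset$ is reachable only if $a$ is returning.

For the converse, Lemma 2(b) handles $\emptyset$. Let $s$ be a valid tree of type $a$, and let $x\in X_a$ be the view of its root. We use induction on the height of $s$. Lemma 2(a) gives $F_a\Rightarrow^*F_a[x]$. The roots of $F_a[x]$ and $s$ have the same marking and the same number of children of each type. Match these children by type. By induction, each fresh child subtree has a run to the matching subtree of $s$. Performing these runs in place, one after another, yields $s$. ∎

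### The call graph

Let $G$ be the directed graph on $A$ with an edge $(a,b)$ whenever $b$ is coverable from $\iota_a$ in $L$. Call a type *accessible* if a walk in $G$, possibly of length zero, leads to it from $r$. From now on, a "reachable tree" is a typed tree reachable from $s_0$.

A view depends on the children only through their types. This gives the following replacement property.

> $(*)$ If $x\in X_a$, then $F_a[x]$ is valid. It stays valid when any of its child subtrees are replaced by valid trees of the same types.

**Lemma 4.**

(a) *The types along any branch of a reachable tree form a walk from $r$ in $G$.*

(b) *If a walk of length $n$ leads from $r$ to $b$, then every valid tree of type $b$ occurs as a subtree at depth $n$ of some reachable tree.*

(c) *The views occurring in reachable trees are exactly the elements of the sets $X_a$ with $a$ accessible.*

*Proof.* (a) If a thread $v$ of type $a$ has a child of type $b$, then $b\le\operatorname{view}(v)\in X_a$ by Theorem 3.

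(b) For an edge $(a,b)$, choose $x\in X_a$ with $x\ge b$. By $(*)$, every valid tree of type $b$ is a child subtree of some valid tree of type $a$. Following the walk backwards, we obtain a valid tree of type $r$. It is reachable by Theorem 3.

(c) One inclusion follows from (a) and validity. For the other, apply (b) to $F_a[x]$ with $x\in X_a$. ∎

## 4. Proof of Theorem 1

### Cut

By Theorem 3, $\emptyset$ is reachable if and only if $r$ is returning.

### Coverability

For a map $\theta$ from the threads of $s_f$ to $A$, put

$$
\operatorname{view}_\theta(v)=M(v)+\sum_{w\text{ child of }v}\theta(w).
$$

**Proposition 5.** *The state $s_f$ embeds into a reachable state if and only if some map $\theta$ satisfies the following conditions.*

1. *The type assigned to the root of $s_f$ is accessible.*
2. *$\Lambda(v)\le\lambda_{\theta(v)}$ for every non-root thread $v$.*
3. *$\operatorname{view}_\theta(v)$ is coverable from $\iota_{\theta(v)}$ in $L$, for every thread $v$.*

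*Proof.* Given an embedding $f$ into a reachable tree, let $\theta(v)$ be the type of $f(v)$. Condition 1 follows from Lemma 4(a), and condition 2 from the definition of an embedding. Since $f$ maps the children of $v$ injectively to children of $f(v)$, we have $\operatorname{view}_\theta(v)\le\operatorname{view}(f(v))\in X_{\theta(v)}$. This is condition 3.

Conversely, suppose $\theta$ is given. Working upwards from the leaves, we build for each thread $v$ of $s_f$ a valid tree $S_v$ of type $\theta(v)$ into which the subtree at $v$ embeds, root to root. By condition 3, choose $x\in X_{\theta(v)}$ with $x\ge\operatorname{view}_\theta(v)$. We can then assign to the children $w$ of $v$ distinct child subtrees of $F_{\theta(v)}[x]$, of types $\theta(w)$. Replace these by the trees $S_w$, and call the result $S_v$. It is valid by $(*)$. Its root marking is at least $M(v)$, and condition 2 gives the required inequalities on edges.

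Finally, by condition 1 and Lemma 4(b), the tree built for the root of $s_f$ is a subtree of a reachable tree. ∎

To decide coverability, try all maps $\theta$.

### Finiteness

A state has finitely many typings, so it suffices to decide whether there are finitely many reachable typed trees. This holds if and only if

- no accessible type lies on a cycle of $G$, and
- $L$ is bounded from $\iota_a$ for every accessible $a$.

Indeed, if the first condition fails, Lemma 4(b) gives reachable trees of unbounded height. If the second fails, Lemma 4(c) shows that infinitely many views occur.

If both hold, reachable trees have height less than $|A|$ by Lemma 4(a). By Lemma 4(c), only finitely many views occur in them, which bounds both the markings and the numbers of children. There are finitely many such trees.

### Boundedness

By Lemma 4(c), the RPN is bounded if and only if the projection of $X_a$ to $P$ is finite for every accessible $a$. We turn this into an ordinary boundedness query.

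Let $B$ be the set of returning types $b$ with $\lambda_b\ne0$. For $b\in B$, rule (R) can convert $k$ tokens on $b$ into at least $k$ tokens on some place of $P$. Hence the projection of $X_a$ to $P$ is finite if and only if its projection to $P\cup B$ is finite.

Erase all places outside $P\cup B$ from the rules of $L$ and from $\iota_a$, obtaining $L'$ and $\iota'_a$. The only rules of $L$ that consume from an erased place have the form $b\mapsto0$, and they do not affect the remaining places. So the set reachable from $\iota'_a$ in $L'$ is exactly the projection of $X_a$ to $P\cup B$.

Thus the RPN is bounded if and only if $L'$ is bounded from $\iota'_a$ for every accessible $a$.

### Termination

We reduce termination to finiteness in polynomial time. Add a new place $c$. Add one token on $c$ to every output $W^+(t)$ and to every edge label of $s_0$. No transition consumes from $c$, so termination is unaffected. We claim that the new RPN terminates if and only if it has finitely many reachable states.

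If it terminates, it has finitely many reachable states by König's lemma, since every state has finitely many successors.

For the converse, give each thread $v$ the weight

$$
2\,M(v)(c)+(\text{number of children of }v),
$$

and let $w_i$ be the total weight of the threads at depth $i$. An elementary step raises the weight of the firing thread by $2$. An abstract step raises it by $1$. A cut at a non-root thread raises the weight of its parent by $2-1=1$. In each case, all other changes occur strictly deeper than the thread whose weight rises.

So every step between nonempty states strictly increases $(w_0,w_1,\dots)$ in lexicographic order. An infinite run therefore visits infinitely many distinct states. This proves the claim.

### Complexity

The procedures above, including the construction of $L$ and $G$ and the enumeration of the maps $\theta$, use polynomial space apart from their Petri net queries. Each query is a coverability or boundedness instance of polynomial size. By Rackoff's theorem it can be answered in exponential space, and this space is reused. So all five problems are in EXPSPACE.

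A Petri net is an RPN with only elementary transitions and a one-thread initial state. For such an RPN, finiteness and boundedness coincide. Lipton's theorem therefore gives hardness of coverability, boundedness, finiteness and termination. For the cut problem, take a Petri net coverability instance and add one cut transition whose input is the target vector. This completes the proof of Theorem 1. ∎

## 5. The downward closure

The *downward closure* of the reachability set consists of the states that embed into some reachable state. Embedding is not a well-quasi-order, and [5] asks whether this set nevertheless has an effective finite representation.

**Corollary 6.** *From an RPN and an initial state one can compute a finite set $A$, a subset $A_0\subseteq A$, and, for each $a\in A$, a vector $\lambda_a\in\mathbb N^P$ and a finite set $C_a\subseteq(\mathbb N\cup\{\omega\})^{P\uplus A}$ with the following property. A nonempty state lies in the downward closure if and only if its threads have a labelling $\theta$ by $A$ such that:*

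- *the root is labelled in $A_0$;*
- *$\Lambda(v)\le\lambda_{\theta(v)}$ for every non-root thread $v$;*
- *for every thread $v$, $\operatorname{view}_\theta(v)$ is below some element of $C_{\theta(v)}$.*

*Proof.* Let $A_0$ be the set of accessible types. Applied to $L$ and $\iota_a$, the Karp–Miller algorithm [9] computes a finite set $C_a$ such that a vector is coverable from $\iota_a$ if and only if it is below an element of $C_a$. Now apply Proposition 5. ∎

These data form a finite nondeterministic automaton on unordered trees. Its transitions only compare token counts and numbers of children with constants.
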